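\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\id{{\rm id}}
\def\Ls{{\cal L}_s(X)}
\def\hb{\hfill\vrule height0.18cm width0.14cm\medskip}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }

\title{A sharp one-sided twist condition and nontrivial solutions\\ for self-adjoint operator equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We find nontrivial solutions of $Ax+\Phi'(x)=0$ when $\Phi''$ is bounded on one side only at infinity. Neither nonresonance at infinity, nor a growth condition, nor the Palais--Smale condition is assumed. It suffices that the index of the one-sided bound differs from the index at the origin by one, in the appropriate direction. For even $\Phi$, a difference $\ell$ gives $\ell$ pairs of solutions. Both statements are sharp, and the solutions lie in an explicit ball. We give applications to second and first order Hamiltonian systems whose solutions do not blow up, and to elliptic systems of linear growth.}
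\end{abstract}

\section{Introduction}

Let $X$ be a real separable Hilbert space with inner product $(\cdot,\cdot)$, norm $\|\cdot\|$ and zero $\theta$. Let $A$ be a self-adjoint operator in $X$ with compact resolvent, and let $Y$ be its domain with the graph norm. This is the setting of Dong \cite{D}; see \cite[Proposition 1.6]{DS}. We write $\Ls$ for the bounded self-adjoint operators on $X$, and study
\begin{equation}
Ax+\Phi'(x)=0,\qquad x\in Y.\label{eq}
\end{equation}
Throughout, $\Phi\in C^1(X,\R)$ and $\Phi'$ has a G\^ateaux derivative $\Phi''(x)\in\Ls$. We assume that $\Phi''$ is bounded on bounded sets and that $x\mapsto\Phi''(x)h$ is continuous for each $h$. We also assume $\Phi(\theta)=0$ and $\Phi'(\theta)=\theta$, and put $B_0=\Phi''(\theta)$.

\hd{Definition 1.1} (\cite{D}) For $B\in\Ls$ let $\nu_A(B)=\dim\ker(A+B)$. The index $i_A(B)\in\Z$ is determined, up to an additive constant, by
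$$
i_A(k\,\id)-i_A(B)=\sum_{\lambda\in[0,1)}\nu_A\big((1-\lambda)B+\lambda k\,\id\big),\qquad k>\|B\|.
$$

\hd{Definition 1.2} The solution $\theta$ is {\it of type $m$} in each of the following cases:

(i) $\nu_A(B_0)=0$ and $m=i_A(B_0)$;

(ii) $\Phi(x)\le\frac12(B_0x,x)$ near $\theta$ in $Y$, and $m=i_A(B_0)$;

(iii) $\Phi(x)\ge\frac12(B_0x,x)$ near $\theta$ in $Y$, and $m=i_A(B_0)+\nu_A(B_0)$.

\medskip
Our main result is the following.

\hd{Theorem 1.3} {\it Let $\theta$ be of type $m$. Assume that, for some $r>0$ and some $B_1$ or $B_2$ in $\Ls$, one of the following holds:

(1) $\Phi''(x)\ge B_1$ for $\|x\|\ge r$, and $\ell:=i_A(B_1)-m\ge1$;

(2) $\Phi''(x)\le B_2$ for $\|x\|\ge r$, and $\ell:=m-i_A(B_2)-\nu_A(B_2)\ge1$.

\noindent Then (\ref{eq}) has a nontrivial solution. If $\Phi$ is even, it has at least $\ell$ pairs of nontrivial solutions. For even $\Phi$ the assumption on the type can be dropped, provided $m$ is read as $i_A(B_0)+\nu_A(B_0)$ in (1) and as $i_A(B_0)$ in (2).

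In case (1), let $M>0$ satisfy $\Phi''\ge B_1-M\,\id$ on $X$, and let $\gamma$ be the least positive eigenvalue of $A+B_1$. Then, for every $R>r(1+4M/\gamma)$, the solutions can be found in the ball $\|x\|<R$.}

\medskip
The number $\ell$ is optimal, and for $\ell=0$ there need not be any nontrivial solution. Without symmetry, a second nontrivial solution may fail to exist, and some assumption on a degenerate origin is necessary (Example 2.5). An upper bound on $\Phi$ itself gives information on these last two points.

\hd{Theorem 1.4} {\it Assume that $\Phi''$ is bounded and that, for some $B_1,B_2\in\Ls$ and $r,c>0$,

(1) $\Phi''(x)\ge B_1$ for $\|x\|\ge r$, $\ \Phi(x)\le\frac12(B_2x,x)+c$ on $X$, and $i_A(B_2)+\nu_A(B_2)=i_A(B_1)$;

(2) $i_A(B_1)\notin[i_A(B_0),i_A(B_0)+\nu_A(B_0)]$.

\noindent Then (\ref{eq}) has a nontrivial solution $x_0$. If $\nu_A(B_0)=0$, there is a second one unless $\bar B=\Phi''(x_0)$ satisfies both}
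$$
i_A(\bar B)<i_A(B_1)<i_A(\bar B)+\nu_A(\bar B)\quad\hbox{and}\quad |i_A(B_1)-i_A(B_0)|<\nu_A(\bar B).
$$

The comparison of indices at zero and at infinity goes back to Amann and Zehnder \cite{AZ}, Chang \cite{C1,C2}, and Conley and Zehnder \cite{CZ}; see also \cite{Lo}. Dong \cite[Theorem 1.7]{D} assumes that $\Phi''$ is bounded and that
\begin{equation}
B_1\le\Phi''(x)\le B_2\ \ (\|x\|\ge r),\qquad i_A(B_1)=i_A(B_2),\qquad \nu_A(B_2)=0.\label{nr}
\end{equation}
These assumptions imply (1) of Theorem 1.4 with $B_2+\epsilon\,\id$ in place of $B_2$. Hence Theorem 1.4 contains that result. It also contains \cite[Theorem 1.8]{D}, where $\Phi''\ge B_1$ everywhere and so $i_A(\bar B)\ge i_A(B_1)$. Theorem 1.3 shows that, for the first solution and an origin as in Definition 1.2, a single inequality from (\ref{nr}) is enough.

Nonresonance conditions like (\ref{nr}) are retained by Liu \cite{Liu} and by Dong and Shan \cite{DS}, and, for operators with essential spectrum, by Wang and Liu \cite{WL}; see also \cite{WW}. In \cite{DS} they are imposed on $\Phi'$ rather than on $\Phi''$. We do not treat that variant, or essential spectrum.

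The closest earlier work is that of Liu, Su and Wang, who introduced one-sided Hessian conditions at infinity for periodic Hamiltonian systems \cite{LSW1} and for elliptic problems \cite{LSW2}. For later work in this direction see \cite{CH,GL}. They modify the nonlinearity at infinity and use the Morse index to distinguish true solutions from those created by the modification. We follow this plan. Their twist conditions, which we quote from memory, require an index difference of at least two: $i_A(B_1)>i_A(B_0)+1$ for a nondegenerate origin in case (1), or the crossing of two eigenvalues in the elliptic case. This loss is inherent in a comparison of indices. Morse theory gives a solution of index at most $m+1$, while the spurious solutions are only known to have index at least $i_A(B_1)$.

What is new here is the removal of this loss, both for existence and for multiplicity, together with the absence of growth conditions in Theorem 1.3. The reason is that a distant critical point minimizes the reduced functional on a {\it whole} affine subspace. If its index has the borderline value, its descending sphere links that subspace. It therefore cannot cancel the homology carried by the origin. This is a variant of the classical linking test for deciding whether a critical point creates or destroys homology (see \cite{PT}). Theorem 1.4 is proved by more standard arguments.

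Section 2 contains the proofs of both theorems and a version of Theorem 1.3 for integral functionals. Sections 3, 4 and 5 apply it to second order Hamiltonian systems, first order Hamiltonian systems and elliptic systems.

\section{Morse theory without compactness and proofs of the main results}

{\bf 2.1 A finite-dimensional lemma}

\medskip
Homology and cohomology have coefficients in $\Z_2$. We write $G^c=\{G\le c\}$, $C_q(G,z)$ for the critical groups, and $m^-(S)$, $m^0(S)$ for the numbers of negative and zero eigenvalues of $S$. We use the deformation theorem and the Morse relations \cite[Chapter I]{C2}. In particular, suppose that $G\in C^2$ satisfies (PS), that $c$ is its only critical value in $[c-\epsilon,c+\epsilon]$, and that this level has finitely many critical points $z_i$. Then $H_q(G^{c+\epsilon},G^{c-\epsilon})\cong\bigoplus_iC_q(G,z_i)$.

We also use the shifting theorem \cite[Chapter 8]{MW} in the following form. Let $z$ be an isolated critical point of $G\in C^2$, with Morse index $j$ and nullity $\nu$. For small $u\in\ker G''(z)$ let $\omega(u)$ be the small critical point of $G(z+u+\cdot)$ on $(\ker G''(z))^\perp$, and put $h(u)=G(z+u+\omega(u))$. Then $C_q(G,z)=\delta_{q,j}\Z_2$ if $0$ is a local minimum of $h$, and $C_q(G,z)=\delta_{q,j+\nu}\Z_2$ if it is a local maximum. Otherwise $C_q(G,z)=0$ unless $j<q<j+\nu$.

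\hd{Lemma 2.1} {\it Let $Z$ be a Euclidean space, $V$ a subspace of codimension $d$, and $\delta>0$. Let $g\in C^2(Z,\R)$ with $g(0)=0$, and let $F\ni0$ be a finite set of isolated critical points of $g$. Assume that
\begin{equation}
g(z+v)\ge g(z)+(g'(z),v)+\delta|v|^2\qquad\forall v\in V\label{sup}
\end{equation}
holds for all $z$ outside a bounded set, and for all critical points $z\notin F$.

(1) If $F=\{0\}$, then $C_q(g,0)=0$ for all $q>d$.

(2) Suppose that $g$ is even, $F=-F$, and $g\le0$ near $0$ in a subspace of dimension $p$. Then $F$ contains at least $p-d$ pairs of nonzero points.}

\hd{Proof.} {\bf Step 1.} We construct a coercive $G\in C^2(Z,\R)$ with finitely many critical points, which equals $g$ near $F$ and is even if $g$ is. Each critical point $z\notin F$ of $G$ will be nondegenerate and satisfy
\begin{equation}
G''(z)>0\ \hbox{ on }V,\qquad G(z+v)>G(z)\quad\forall v\in V\setminus\{0\}.\label{min}
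\end{equation}

Choose $R$ so that $F\subset\{|z|<R\}$ and (\ref{sup}) holds for $|z|\ge R$. Take a convex $C^2$ function $\varphi$ which vanishes on $(-\infty,R^2]$ and satisfies $2\varphi'(|z|^2)\ge1+|g'(z)|/|z|$ for $|z|\ge R+1$. Put $G_0(z)=g(z)+\varphi(|z|^2)$. Then $(G_0'(z),z)\ge|z|^2$ for large $z$. Hence $G_0$ is coercive, and the set $K$ of its critical points outside $F$ is compact. A point of $K$ either has norm at least $R$ or is critical for $g$. Since we added a convex function, $G_0$ satisfies (\ref{sup}) at every point of $K$.

Next we perturb in the manner of Marino and Prodi \cite{MP}. Take a bounded open set $U\supset K$ with $\bar U\cap F=\emptyset$, and $\chi\in C_c^\infty(U)$ equal to $1$ on an open set $U'\supset K$. Take $\chi$ even if $g$ is even. For symmetric $T:Z\to Z$ put
$$
G_T(z)=G_0(z)+\tfrac12\chi(z)(Tz,z).
$$
For small $T$, all critical points of $G_T$ outside $F$ lie in $U'$. Since $0\notin U'$, the map $(z,T)\mapsto G_0'(z)+Tz$ is a $C^1$ submersion for $z\in U'$. Its zero set is a $C^1$ manifold with the same dimension as the space of all $T$. Apply Sard's theorem to the projection onto that space. We obtain arbitrarily small $T$ for which the critical points of $G_T$ outside $F$ are nondegenerate, and hence finite in number.

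It remains to prove (\ref{min}) for small $T$. Suppose it fails at critical points $z_j\notin F$ of $G_{T_j}$, where $T_j\to0$. We may assume $z_j\to z\in K$. By (\ref{sup}), $G_0''(z)\ge2\delta$ on $V$. So for some $s>0$ and all large $j$ we have $G_{T_j}''\ge\delta$ on $V$ throughout the ball of radius $s$ about $z_j$. The failure of (\ref{min}) therefore gives $v_j\in V$ with $|v_j|\ge s$ and $G_{T_j}(z_j+v_j)\le G_{T_j}(z_j)$. The $v_j$ are bounded by coercivity. A limit point $v\ne0$ satisfies $G_0(z+v)\le G_0(z)$, contrary to (\ref{sup}).

{\bf Step 2.} Let $c\notin G(F)$ be a critical value, and put $X_\pm=G^{c\pm\epsilon}$ with $\epsilon>0$ small. We claim that
\begin{equation}
H_q(X_+,X_-)=0\ \ (q>d),\qquad \partial:H_d(X_+,X_-)\to\tilde H_{d-1}(X_-)\ \hbox{ is injective}.\label{key}
\end{equation}
Here $\tilde H$ is reduced homology, with $\tilde H_{-1}(\emptyset)=\Z_2$.

By (\ref{min}), the critical points at level $c$ have Morse index at most $d$. This gives the first assertion. If $d=0$, the only critical point at this level is the strict global minimum, so $X_-=\emptyset$ and the second assertion is clear.

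Let $d\ge1$, and let $z_1,\dots,z_l$ be the critical points of index $d$ at level $c$. Thus $\dim H_d(X_+,X_-)=l$. Let $\pi:Z\to Z/V\cong\R^d$ be the projection. By (\ref{min}), the points $\pi z_i$ are distinct and do not belong to $\pi(X_-)$. The negative eigenspace $E_i$ of $G''(z_i)$ is a complement of $V$. Choose a small closed disc $D_i\subset z_i+E_i$ centred at $z_i$. Then $\pi$ maps the $D_i$ homeomorphically onto disjoint neighbourhoods of the $\pi z_i$, and $(D_i,\partial D_i)\subset(X_+,X_-)$ for small $\epsilon$. The spheres $\pi(\partial D_i)$ are linearly independent in
$$
\tilde H_{d-1}\big(\R^d\setminus\{\pi z_1,\dots,\pi z_l\}\big).
$$
Hence the classes $\partial[D_i]$ are linearly independent in $\tilde H_{d-1}(X_-)$. So $\partial$ has rank $l$, which proves (\ref{key}).

{\bf Step 3.} We prove (1). By (\ref{key}) and the exact sequence of the pair, $\tilde H_q(X_-)\to\tilde H_q(X_+)$ is bijective for all $q\ge d$ at every critical value $c\ne0$. Low sublevel sets of $G$ are empty and high ones are contractible. Therefore, for small $\epsilon>0$,
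$$
\tilde H_q(G^{-\epsilon})=0=\tilde H_q(G^{\epsilon})\qquad(q\ge d).
$$
It follows that $H_q(G^\epsilon,G^{-\epsilon})=0$ for $q>d$. The group $C_q(g,0)$ is a direct summand of this group.

{\bf Step 4.} We prove (2). For a regular value $a<0$ let $w\in H^1(G^a/\pm)$ be the class of the double cover, and let $\kappa(a)$ be the least $j\ge0$ with $w^j=0$. This is the cohomological index of $G^a$ \cite{FR}. The index is monotone under odd maps and subadditive. It equals $p$ on $S^{p-1}$, and $1$ on small neighbourhoods of a nonempty finite symmetric set not containing $0$. By the equivariant deformation lemma, $\kappa$ is constant between critical values and increases by at most one across each of them.

On a small sphere in the given $p$-dimensional subspace we have $G\le0$ and $G'\ne0$. The negative gradient flow is odd and pushes this sphere into $\{G<0\}$. Hence $\kappa(a)\ge p$ for $a<0$ close to $0$.

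We show that $\max\{\kappa,d\}$ does not increase across a negative critical value $c\notin G(F)$. If $d=0$ there is no such value, since $z$ and $-z$ cannot both satisfy (\ref{min}). Let $d\ge1$ and $\bar X_\pm=X_\pm/\pm$. The Gysin sequence of the double cover contains
$$
H^q(X_+,X_-)\stackrel{\tau}{\longrightarrow}H^q(\bar X_+,\bar X_-)\stackrel{\cup w}{\longrightarrow}H^{q+1}(\bar X_+,\bar X_-),
$$
where $\tau$ is the transfer. By (\ref{key}) and descending induction, $H^q(\bar X_+,\bar X_-)=0$ for $q>d$. So $\tau$ is onto for $q=d$. By (\ref{key}) again, the map $H^d(X_+,X_-)\to H^d(X_+)$ is zero. Since $\tau$ is natural, $H^d(\bar X_+,\bar X_-)\to H^d(\bar X_+)$ is zero too. Thus $H^q(\bar X_+)\to H^q(\bar X_-)$ is injective for all $q\ge d$, and $\kappa(c+\epsilon)\le\max\{\kappa(c-\epsilon),d\}$.

Consequently $\max\{\kappa,d\}$ rises from $d$ to at least $p$ in unit steps, and these occur only at negative values in $G(F)$. There are therefore at least $p-d$ such values. \hb

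\noindent{\bf 2.2 Reduction of the operator equation}

\medskip
We use the saddle point reduction of \cite{AZ}. Suppose $\sup\|\Phi''\|<\beta$, and consider operators $B\in\Ls$ with $\|B\|<\beta$. Let $Z$ be the spectral subspace of $A$ for $[-\beta,\beta]$. It is finite-dimensional, and we let $P$ be the orthogonal projection onto it. Let $Y^+$ and $Y^-$ be the intersections of $Y$ with the spectral subspaces for $(\beta,\infty)$ and $(-\infty,-\beta)$. For $x\in Y$ write $x=Px+x^++x^-$.

For $z\in Z$, the map $y\mapsto-A^{-1}(\id-P)\Phi'(z+y)$ is a contraction of $Z^\perp$. So there is exactly one $x(z)\in Y$ with
$$
Px(z)=z,\qquad Ax(z)+\Phi'(x(z))\in Z,
$$
and $x(\cdot)$ is Lipschitz. Put $\psi(x)=\frac12(Ax,x)+\Phi(x)$ and $g(z)=\psi(x(z))$. If $\Phi$ is even, so is $g$. For the functional $\frac12(Bx,x)$ we denote these objects by $x_B(z)$ and $\frac12(S_Bz,z)$, where $S_B=(A+B)x_B$ is symmetric on $Z$.

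The functional $\psi$ is convex along $Y^+$ and concave along $Y^-$. Hence
$$
\psi(x(z)+y^-)\le g(z)\le\psi(x(z)+y^+)\qquad(y^\pm\in Y^\pm).
$$
For two functionals $\Phi_1,\Phi_2$ this yields
\begin{equation}
g_2(z)-g_1(z)\ge\Phi_2(\xi)-\Phi_1(\xi),\qquad \xi=z+x_2(z)^++x_1(z)^-.\label{cmp}
\end{equation}
We call $x\in X$ a {\it $B$-contact point} if
$$
\Phi(x+h)\ge\Phi(x)+(\Phi'(x),h)+\tfrac12(Bh,h)\qquad\forall h\in X.
$$

\hd{Lemma 2.2} {\it (1) $S_B$ depends continuously on $B$ in the strong operator topology, on each set $\|B\|\le L<\beta$. The function $g$ is $C^2$, with $g'(z)=Ax(z)+\Phi'(x(z))$ and $g''(z)=S_{\Phi''(x(z))}$.

(2) $m^0(S_B)=\nu_A(B)$ and $m^-(S_B)+m^0(S_B)=n_0-i_A(B)$, where $n_0$ does not depend on $B$.

(3) If $x(z)$ is a $B$-contact point, then $g(z+\zeta)\ge g(z)+(g'(z),\zeta)+\frac12(S_B\zeta,\zeta)$ for all $\zeta\in Z$.}

\hd{Proof.} (1) The difference $e=x_{B'}(\zeta)-x_B(\zeta)$ satisfies
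$$
e=-A^{-1}(\id-P)\big(B'e+(B'-B)x_B(\zeta)\big).
$$
So $\|e\|_Y\le C\|(B'-B)x_B(\zeta)\|$, which gives the continuity. Next, $x(z+s\zeta)-x(z)=s\,x_{B_s}(\zeta)$, where $B_s$ is the mean of $\Phi''$ over the segment from $x(z)$ to $x(z+s\zeta)$. As $s\to0$, $B_s\to\Phi''(x(z))$ strongly. Hence $x\in C^1(Z,Y)$ and $x'(z)=x_{\Phi''(x(z))}$. Both formulas now follow from the chain rule, since $Px'(z)\zeta=\zeta$.

(2) The map $x_B$ is a bijection from $\ker S_B$ to $\ker(A+B)$. Let $\|B\|<k<\beta$. By (1) and (\ref{cmp}), the eigenvalues of $S_{(1-\lambda)B+\lambda k\,\id}$ are continuous and strictly increasing in $\lambda$. The number of them that vanish at some $\lambda\in[0,1)$ is the sum in Definition 1.1. This is also the amount by which $m^-+m^0$ decreases from $\lambda=0$ to $\lambda=1$.

(3) Put $x=x(z)$. Apply (\ref{cmp}) to $\Phi_1(h)=\frac12(Bh,h)$ and $\Phi_2(h)=\Phi(x+h)-\Phi(x)-(\Phi'(x),h)$. Here $x_2(\zeta)=x(z+\zeta)-x$, and so $g_2(\zeta)=g(z+\zeta)-g(z)-(g'(z),\zeta)$. \hb

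By (1), the solutions of (\ref{eq}) correspond homeomorphically to the critical points of $g$. By (2), $i_{-A}(-B)+i_A(B)+\nu_A(B)$ does not depend on $B$. Hence replacing $(A,\Phi)$ by $(-A,-\Phi)$ exchanges cases (ii) and (iii) of Definition 1.2, and turns case (2) of Theorem 1.3 into case (1) with the same $\ell$. {\it From now on all proofs are given for case (1).}

\hd{Proposition 2.3} {\it Let $\Phi''$ be bounded, and let $B\in\Ls$ satisfy the following condition.

(C) For each finite-dimensional spectral subspace $Z$ of $A$, the points $x\in Y$ with $Ax+\Phi'(x)\in Z$ that are not $B$-contact points form a bounded set in $X$.

\noindent Then the following hold.

(1) Let $F\ni\theta$ be a finite set of isolated solutions of (\ref{eq}), and let all other solutions be $B$-contact points. If $\theta$ is of type $m<i_A(B)$, then $F\ne\{\theta\}$. If $\Phi$ is even and $F=-F$, then $F$ contains at least $i_A(B)-m$ pairs of nontrivial solutions, provided that $\theta$ is of type $m$ or that $m=i_A(B_0)+\nu_A(B_0)$.

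(2) Suppose $\Phi(x)\le\frac12(B_2x,x)+c$ on $X$ and
$$
i_A(B_2)+\nu_A(B_2)=i_A(B)\notin[i_A(B_0),i_A(B_0)+\nu_A(B_0)].
$$
Then the conclusions of Theorem 1.4 hold with $B$ in place of $B_1$.}

\hd{Proof.} Take $\beta$ large, and let $V$ be the positive eigenspace of $S_B$. Its codimension in $Z$ is $d=n_0-i_A(B)$. By Lemma 2.2(3) there is $\delta>0$ such that (\ref{sup}) holds whenever $x(z)$ is a $B$-contact point. Since $\|x(z)\|\ge|z|$, condition (C) gives (\ref{sup}) for all $z$ outside some ball $|z|<R$.

(1) Lemma 2.1 applies to $g$ and $PF$. Put $S=g''(0)=S_{B_0}$. We claim that $C_{n_0-m}(g,0)\ne0$ if $\theta$ is of type $m$. In case (i) this follows from Lemma 2.2(2).

In case (ii), (\ref{cmp}) gives $g(z)\le\frac12(Sz,z)$ for small $z$, because $\xi\to\theta$ in $Y$ as $z\to0$. In the notation of the shifting theorem, split $\omega(u)=\omega_++\omega_-$ along the positive and negative eigenspaces of $S$. Near $0$, $g$ is convex along the positive eigenspace, so
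$$
h(u)=g(u+\omega_++\omega_-)\le g(u+\omega_-)\le0.
$$
Thus $0$ is a local maximum of $h$, and $C_q(g,0)\neq0$ for $q=m^-(S)+m^0(S)=n_0-m$. In case (iii) the inequalities are reversed, and the degree is $m^-(S)=n_0-m$.

Since $n_0-m>d$, Lemma 2.1(1) shows that $F\ne\{\theta\}$. For even $\Phi$ apply Lemma 2.1(2) with $p=n_0-m$. The required subspace is the nonpositive eigenspace of $S$ in case (ii), and the negative eigenspace when $m=i_A(B_0)+\nu_A(B_0)$.

(2) We may assume that $g$ has finitely many critical points. The negative eigenspace $W$ of $S_{B_2}$ has dimension $d$. By (\ref{cmp}), after decreasing $\delta$, we have $g(w)\le c-\delta|w|^2$ on $W$. Moreover $g''$ is bounded, and $g''(z)\ge2\delta$ on $V$ for $|z|\ge R$. Taylor's formula gives
\begin{equation}
g(z+v)\ge g(z)+(g'(z),v)+\delta|v|^2-C|v|\qquad(z\in Z,\ v\in V).\label{coarse}
\end{equation}
So $g$ is coercive on $V$, and $Z=V\oplus W$. Also, $g$ is bounded below on each cylinder $\{v+w:|w|\le\hbox{const}\}$. Applying (\ref{coarse}) at $z=v+w$ with increment $-v$, we get
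$$
\delta|v|^2+\delta|w|^2\le c-g(z)+(|g'(z)|+C)|v|.
$$
Hence $g$ satisfies (PS).

Choose $R_1>0$ such that $g$ is convex on $w+V$ for $|w|\ge R_1$. Take $a$ below all critical values and below the infimum of $g$ on the cylinder $|w|\le R_1$. Take $R_2>R_1$ with $g(w)\le a$ for $|w|\ge R_2$, and put $T=\{v+w\in g^a:|w|\ge R_2\}$. For sufficiently negative $a'$,
$$
g^{a'}\subset T\subset g^a\subset Z\setminus V.
$$
By convexity, $T$ deforms along $V$ onto $\{w\in W:|w|\ge R_2\}$. So $T\subset Z\setminus V$ is a homotopy equivalence, and so is $g^{a'}\subset g^a$. It follows that $H_q(Z,T)\to H_q(Z,g^a)$ is both injective and surjective. Thus $H_q(Z,g^a)=\delta_{q,d}\Z_2$, and the Morse relations read
$$
\sum_{z}\sum_q\dim C_q(g,z)\,t^q=t^d+(1+t)Q(t),
$$
where $Q$ has nonnegative coefficients. The index assumption gives $C_d(g,0)=0$, so there is a critical point $z_0\ne0$.

Suppose that $\nu_A(B_0)=0$ and that $z_0$ is the only nonzero critical point. Let $j$ and $\nu$ be its Morse index and nullity. The origin contributes $t^{d_0}$, where $d_0=n_0-i_A(B_0)\ne d$. So $Q$ has a positive coefficient in degree $d_0$ or $d_0-1$. Hence, for some $e\in\{d_0-1,d_0+1\}$, the contribution of $z_0$ is at least $t^d+t^e$, coefficient by coefficient. Its total rank is at least two, so the shifting theorem puts both $d$ and $e$ strictly between $j$ and $j+\nu$. In particular $|d-d_0|\le|d-e|+1\le\nu-1$. By Lemma 2.2(2), these are the inequalities in Theorem 1.4. \hb

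\noindent{\bf 2.3 Proofs of Theorems 1.3 and 1.4}

\hd{Lemma 2.4} {\it Let $N$ be a function on a Hilbert space with the regularity assumed for $\Phi$, and $N(0)=0$. Suppose $N''\ge-M\,\id$ everywhere and $N''(x)\ge0$ for $\|x\|\ge r$.

(1) If $\epsilon>0$ and $\|x\|\ge r_\epsilon:=r(1+4M/\epsilon)$, then $N(x+h)\ge N(x)+(N'(x),h)-\frac\epsilon2\|h\|^2$ for all $h$.

(2) For each $\rho\ge r$ there is a function $N_\rho$ which satisfies the same hypotheses with the same $r$ and $M$, has bounded second derivative, and equals $N$ for $\|x\|\le\rho$. It is even if $N$ is. If $\|N'(x)\|\le C\|x\|$, then $\|N_\rho'(x)\|\le C'\|x\|$ with $C'$ independent of $\rho$.}

\hd{Proof.} (1) The set of $s\in[0,1]$ with $\|x+sh\|<r$ has length at most $2r/\|h\|$, and is empty unless $\|h\|>\|x\|-r$. So its length is at most $2r/(\|x\|-r)\le\epsilon/(2M)$. The claim follows from the Taylor remainder $\int_0^1(1-s)(N''(x+sh)h,h)\,ds$.

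(2) Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Fix a smooth convex $\varphi$ with $\varphi=0$ on $(-\infty,1]$ and $\varphi'=1$ on $[2,\infty)$. Put
$$
N_\rho(x)=\chi(\|x\|^2/\rho^2)N(x)+K\rho^2\varphi(\|x\|^2/\rho^2).
$$
The Hessian of the first term is $\chi N''$ plus an error supported in $2\rho^2\le\|x\|^2\le3\rho^2$. The norm of the error is at most
$$
C_0\sup_{\|x\|\le2\rho}\big(|N(x)|/\rho^2+\|N'(x)\|/\rho\big),
$$
where $C_0$ depends only on $\chi$. Let $K$ be this bound. The second term of $N_\rho$ is convex, and its Hessian is bounded and is at least $2K\,\id$ for $\|x\|^2\ge2\rho^2$. This proves the assertions on $N_\rho''$. If $\|N'(x)\|\le C\|x\|$, then $K$ is bounded independently of $\rho$, and the last assertion follows by differentiation. \hb

\noindent{\bf Proof of Theorem 1.3.} Choose $0<\epsilon<\gamma$ with $r_\epsilon<R$, and put $B=B_1-\epsilon\,\id$. Since $A+B_1$ has no eigenvalue in $(0,\epsilon]$, we have $i_A(B)=i_A(B_1)$. Apply Lemma 2.4 to $N(x)=\Phi(x)-\frac12(B_1x,x)$, and replace $\Phi$ by $N_R(x)+\frac12(B_1x,x)$. This changes nothing in the ball $\|x\|<R$. Now $\Phi''$ is bounded and every $x$ with $\|x\|\ge r_\epsilon$ is a $B$-contact point, so (C) holds.

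Let $F$ be the set of solutions with $\|x\|<R$. If $F$ is infinite we are done. Otherwise its points are isolated solutions, and Proposition 2.3(1) applies. \hb

\noindent{\bf Proof of Theorem 1.4.} By Lemma 2.4(1), condition (C) holds for $B=B_1-\epsilon\,\id$. For small $\epsilon$ we have $i_A(B)=i_A(B_1)$. Apply Proposition 2.3(2). \hb

\hd{Example 2.5} (1) Let $A$ have simple eigenvalues. Let $b$ be smooth, strictly increasing on $[0,1]$ and constant on $[1,\infty)$, with $-b(0),-b(1)\notin\sigma(A)$. Put $\Phi(x)=\frac12\int_0^{\|x\|^2}b(s)\,ds$. Then (\ref{eq}) reads $Ax+b(\|x\|^2)x=0$. It has exactly $\ell=i_A(b(1)\id)-i_A(b(0)\id)$ pairs of nontrivial solutions, and none if $\ell=0$.

(2) Let $A$ be invertible. Write $x=(v,w,y)$, where $(v,w)\in\R^k\times\R$ are the coordinates along $k+1$ orthonormal eigenvectors and $y$ is orthogonal to them. Take $\chi\in C_c^\infty([0,\infty),[0,1])$ with $\chi=1$ only at $0$ and $\chi'(0)<0$. Take $\eta\in C_c^\infty(\R)$ with $\eta(0)<0$, $\eta'(0)=1$, $\eta'<1$ elsewhere, and $\eta'''(0)<0$. Put $u=w+|v|^2$, and for $s\in[1,2]$ define $\Phi$ by
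$$
\tfrac12(Ax,x)+\Phi(x)=u+\tfrac12(Ay,y)-s\chi(|v|^2+\epsilon\|y\|^2)\eta(u)+s\eta(0).
$$
Outside a ball, $\Phi''$ is a constant operator $B_1$. For small $\epsilon>0$, every solution has $y=0$ and $s\chi(|v|^2)\eta'(u)=1$.

For $s=1$ the only solution is $\theta$, although $\nu_A(B_0)=1$ and $i_A(B_1)-i_A(B_0)=k$. So the assumption on the type cannot be omitted, however large the index difference is. For $s$ slightly greater than $1$ there are exactly two solutions, both nondegenerate and with $v=0$. Translate the one of lower index to the origin. We then have the situation of Theorem 1.3 with $\ell=k$ and exactly one nontrivial solution.

\bigskip
\noindent{\bf 2.4 Integral functionals}

\medskip
Let $X=L^2(\Omega;\R^n)$, where $\Omega$ is a bounded domain, and consider
\begin{equation}
Ax+H'(t,x)=0,\qquad x\in Y.\label{int}
\end{equation}
Primes on $H$ denote derivatives in $x$. We assume that $H,H',H''$ are continuous on $\bar\Omega\times\R^n$, with $H(t,0)=0$ and $H'(t,0)=0$, and we put $B_0(t)=H''(t,0)$. Bounded measurable symmetric matrix functions are regarded as elements of $\Ls$.

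We say that $H$ satisfies $(T_\ell)$ if the hypotheses of Theorem 1.3 hold pointwise. That is, the inequalities in Definition 1.2 compare $H(t,x)$ with $\frac12B_0(t)x\cdot x$ for all $t$ and small $|x|$, and one of the following holds:
\begin{align*}
&H''(t,x)\ge B_1(t)\ \hbox{ for }|x|\ge r,&&\ell=i_A(B_1)-m\ge1;\\
&H''(t,x)\le B_2(t)\ \hbox{ for }|x|\ge r,&&\ell=m-i_A(B_2)-\nu_A(B_2)\ge1.
\end{align*}
For even $H$ the type may be dispensed with as in Theorem 1.3.

A function of large norm can be small on most of $\Omega$, so Theorem 1.3 does not apply directly. We use Proposition 2.3 instead, under two assumptions on $A$.

\smallskip
(U) If $x\in Y$, then $Ax=0$ a.e.\ on $\{x=0\}$. If this set has positive measure and $|Ax|\le C|x|$ a.e.\ for some $C$, then $x=\theta$.

(S) Either $Y$ embeds continuously in $L^\infty$, or $\pm A$ is the Dirichlet Laplacian and $\partial\Omega$ is smooth.

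\smallskip
For the Laplacian, iteration of the $L^p$ estimates gives, for $x\in Y$ and constants $C,b\ge0$,
\begin{equation}
|\Delta x|\le C|x|+b\quad\Longrightarrow\quad\|x\|_\infty\le C_1(\|x\|+b),\label{boot}
\end{equation}
where $C_1$ does not depend on $x$ or $b$.

Suppose $H''\ge B_1$ for $|x|\ge r$. Fix $M>0$ with $H''\ge B_1-MI_n$ everywhere. With $\gamma$ as in Theorem 1.3, fix $0<\epsilon<\gamma/2$. Apply Lemma 2.4(2) to $N(t,x)=H(t,x)-\frac12B_1(t)x\cdot x$, using one constant $K$ for all $t$. Put
$$
H_\rho(t,x)=N_\rho(t,x)+\tfrac12B_1(t)x\cdot x,\qquad \mu(x)={\rm meas}\{t:|x(t)|<r_\epsilon\}.
$$

\hd{Lemma 2.6} {\it Assume (U). Let $C,\sigma>0$, and let $Z$ be a finite-dimensional spectral subspace of $A$. Consider all $x\in Y$ such that $\mu(x)>\sigma$ and $Ax+w\in Z$ for some $w\in X$ with $|w|\le C|x|$ a.e. These $x$ form a bounded set in $X$.}

\hd{Proof.} Otherwise there are such $x_j,w_j$ with $\|x_j\|\to\infty$. We have $Ax_j+w_j=APx_j+Pw_j=O(\|x_j\|)$, so $x_j/\|x_j\|$ is bounded in $Y$. Along a subsequence it converges to some $e$ weakly in $Y$, strongly in $X$ and a.e., and $w_j/\|x_j\|\rightharpoonup w$. Then $\|e\|=1$, $|w|\le C|e|$ a.e., and $h:=Ae+w\in Z$.

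Suppose that $e$ vanishes on a set $E$ of positive measure. By (U), $h=0$ a.e.\ on $E$, and by induction the same is true of each $A^kh$. The component of $h$ in any eigenspace is a polynomial in $A$ applied to $h$. So it vanishes on $E$, and it is zero by (U). Thus $h=\theta$ and $|Ae|\le C|e|$. Now (U) gives $e=\theta$, which is false.

Hence $e\ne0$ a.e. It follows that $|x_j|\to\infty$ a.e.\ and $\mu(x_j)\to0$, a contradiction. \hb

\hd{Proposition 2.7} {\it Assume (U), (S), the first alternative of $(T_\ell)$, and the following condition.

(B) For each $\sigma>0$ there is $\rho\ge r$ such that every solution $x\in Y$ of $Ax+H_\rho'(t,x)=0$ with $\mu(x)>\sigma$ satisfies $\|x\|_\infty\le\rho$.

\noindent Then (\ref{int}) has a bounded nontrivial solution, and at least $\ell$ pairs of them if $H$ is even in $x$.}

\hd{Proof.} Let $P_j$ be the orthogonal projection onto the first $j$ vectors of an eigenbasis of $A$. As $j\to\infty$, the operators
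$$
B=B_1-2\epsilon\,\id-2M(\id-P_j)
$$
converge strongly to $B_1-2\epsilon\,\id$, which has the same index as $B_1$. By Lemma 2.2(1) and (2), $i_A(B)\ge i_A(B_1)$ for large $j$. Equality holds since $B\le B_1$. Fix such a $j$. Since $P_jX$ is finite-dimensional, there is $\sigma\in(0,{\rm meas}\,\Omega)$ such that $2M\int_E|P_jh|^2\le\epsilon\|h\|^2$ for all $h\in X$ whenever ${\rm meas}\,E\le\sigma$.

Take $\rho$ from (B), and put $\Phi(x)=\int_\Omega H_\rho(t,x)\,dt$. By dominated convergence $\Phi$ has the regularity required in Section 1, and $\Phi''$ is bounded. Let $\mu(x)\le\sigma$ and $E=\{|x|<r_\epsilon\}$. Applying Lemma 2.4(1) pointwise outside $E$, we get
$$
2\big[\Phi(x+h)-\Phi(x)-(\Phi'(x),h)\big]\ge(B_1h,h)-\epsilon\|h\|^2-M\int_E|h|^2\ge(Bh,h).
$$
So $x$ is a $B$-contact point. Lemma 2.6 now gives (C).

The proof of Proposition 2.3 uses the inequalities of Definition 1.2 only at the points $\xi$ in (\ref{cmp}), for small $z$. The pointwise inequalities therefore suffice if $\|\xi\|_\infty\to0$ as $z\to0$. This is clear when $Y\subset L^\infty$. For the Laplacian one of $Y^\pm$ is trivial, so $\xi$ is $x(z)$ or $x_{B_0}(z)$. Then $|\Delta\xi|\le C|\xi|+|h|$, where $h\in Z\subset L^\infty$ tends to zero, and (\ref{boot}) applies.

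Let $F$ be the set of solutions of $Ax+\Phi'(x)=0$ with $\mu(x)>\sigma$. It contains $\theta$, and by (B) its elements solve (\ref{int}). If $F$ is infinite we are done. Otherwise its points are isolated solutions, because $\{\mu>\sigma\}$ is open in $X$ by Fatou's lemma. Apply Proposition 2.3(1). \hb

\hd{Remark 2.8} If $H''$ is bounded, the same argument gives (C) without truncation. So under (U), Theorem 1.4 also holds for (\ref{int}) with pointwise hypotheses.

\section{Second order Hamiltonian systems}

Let $\Lambda(t)$ be a continuous, symmetric, positive definite matrix function on $[0,1]$. Consider
\begin{equation}
(\Lambda(t)x')'+H'(t,x)=0,\qquad x(t)\in\R^n.\label{s1}
\end{equation}
We impose either the Sturm--Liouville conditions
\begin{equation}
x(0)\cos\alpha-\Lambda(0)x'(0)\sin\alpha=0,\qquad x(1)\cos\beta-\Lambda(1)x'(1)\sin\beta=0,\label{s2}
\end{equation}
or the generalized periodic conditions
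\begin{equation}
x(1)=M_1x(0),\qquad x'(1)=M_2x'(0),\qquad\hbox{where }M_1^T\Lambda(1)M_2=\Lambda(0).\label{s3}
\end{equation}
In both cases $Ax=(\Lambda x')'$ is self-adjoint with compact resolvent, and $i_A$ is the index of \cite[Section 3]{D}.

\hd{Theorem 3.1} {\it Assume $(T_\ell)$, and that every local solution of the differential equation (\ref{s1}) extends to $[0,1]$. Then (\ref{s1}) has a nontrivial solution satisfying the chosen conditions (\ref{s2}) or (\ref{s3}). If $H$ is even in $x$, it has at least $\ell$ pairs of them.}

\hd{Proof.} Put $y=\Lambda x'$. The derivative of an absolutely continuous function vanishes a.e.\ on its zero set. So $y=0$ and $y'=0$ a.e.\ on $\{x=0\}$. Together with Gronwall's inequality this gives (U). Condition (S) is clear. It remains to verify (B).

Let $aI_n\le\Lambda^{-1}\le bI_n$ with $a>0$. Given $\sigma$, choose $R>r_\epsilon$ with $16br_\epsilon\le a\sigma(R-r_\epsilon)$. Put
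$$
L=\max\{|H'(t,x)|:t\in[0,1],\ |x|\le R\},\qquad v_0=\max\{2bL/a,\ R/b\}.
$$
Consider the solutions of (\ref{s1}) with $|x(t_0)|\le r_\epsilon$ and $|y(t_0)|\le v_0$ for some $t_0$. By global existence, continuous dependence and compactness, they all satisfy $\|x\|_\infty<\rho$ for one $\rho\ge R$.

Let $x$ solve the equation with $H_\rho$ in place of $H$, and suppose $\|x\|_\infty>\rho$. We must show that $\mu(x)\le\sigma$. Put $E=\{t:|x(t)|\le r_\epsilon\}$. By uniqueness for the initial value problem, $|y|>v_0$ on $E$. For $t_0\in E$ put
$$
v=|y(t_0)|,\qquad \tau=\frac{R-r_\epsilon}{2bv}\le\frac12,\qquad I=(t_0-\tau,t_0+\tau).
$$
Starting from $t_0$, as long as $|x|\le R$ we have $|y-y(t_0)|\le L\le av/(2b)$. Hence
$$
|x'|\le2bv,\qquad x'\cdot y(t_0)/v\ge av/2.
$$
By the first inequality, $|x|\le R$ on all of $I\cap[0,1]$. By the second,
$$
{\rm meas}(E\cap I)\le\frac{4r_\epsilon}{av}=\frac{8br_\epsilon}{a(R-r_\epsilon)}\,\tau\le\frac{\sigma\tau}2.
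$$
Cover the compact set $E$ by finitely many such intervals, with no point in more than two of them. They lie in $[-\frac12,\frac32]$, so their radii sum to at most $2$. Hence $\mu(x)\le{\rm meas}\,E\le\sigma$. This proves (B), and Proposition 2.7 applies. \hb

\section{First order Hamiltonian systems}

Let $J$ be the standard symplectic matrix, and consider
\begin{equation}
\dot x=JH'(t,x),\qquad x=(x_1,x_2)\in\R^n\times\R^n.\label{f1}
\end{equation}
We impose either the Bolza conditions
\begin{equation}
x_1(0)\cos\alpha+x_2(0)\sin\alpha=0,\qquad x_1(1)\cos\beta+x_2(1)\sin\beta=0,\label{f2}
\end{equation}
or, for a given $P\in Sp(2n)$, the condition
\begin{equation}
x(1)=Px(0).\label{f3}
\end{equation}
The operator $Ax=J\dot x$ is self-adjoint with compact resolvent, and $i_A$ is the index of \cite[Section 4]{D}. For $P=I_{2n}$ it is, up to a constant, the Maslov-type index of \cite{CZ,Lo}.

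\hd{Theorem 4.1} {\it Assume $(T_\ell)$, and that every local solution of the differential equation (\ref{f1}) extends to $[0,1]$. Then (\ref{f1}) has a nontrivial solution satisfying the chosen conditions (\ref{f2}) or (\ref{f3}). If $H$ is even in $x$, it has at least $\ell$ pairs of them.}

\hd{Proof.} Since $Y\subset H^1$, conditions (U) and (S) hold as in Section 3. By global existence and compactness, all solutions of (\ref{f1}) that meet the ball $|x|\le r_\epsilon$ satisfy $\|x\|_\infty<\rho$ for one $\rho$. A solution of $\dot x=JH_\rho'(t,x)$ with $\mu(x)>0$ meets this ball, so by uniqueness it is one of them. Thus (B) holds, and Proposition 2.7 applies. \hb

\hd{Remark 4.2} Solutions extend to $[0,1]$ if $|H'|\le C(1+|x|)$. They also do so if $H$ is $C^1$ in $(t,x)$, $|H|\to\infty$ uniformly as $|x|\to\infty$, and $|\partial_tH|\le C(1+|H|)$. This allows arbitrarily fast growth. For $P=I_{2n}$, Theorem 4.1 is a twist theorem of the kind proved in \cite{LSW1}, with the least possible index difference. In the plane, sharp counts for asymptotically linear systems can be obtained from the Poincar\'e--Birkhoff theorem \cite{GM}.

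\section{Second order elliptic partial differential equations}

Let $\Omega\subset\R^k$ be a bounded connected open set with smooth boundary. Consider the system
\begin{equation}
\Delta u+H'(x,u)=0\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,\label{e1}
\end{equation}
where $u:\Omega\to\R^n$ and $H'$ is the gradient in $u$. Here $A=\Delta$ and $Y=H^2\cap H^1_0$. The index $i_A(B)$ may be taken to be the number of negative eigenvalues of $-\Delta-B$.

\hd{Theorem 5.1} {\it Assume $(T_\ell)$ and $|H'(x,u)|\le C|u|$. Then (\ref{e1}) has a nontrivial solution. If $H$ is even in $u$, it has at least $\ell$ pairs of them.}

\hd{Proof.} The second derivatives of $u\in H^2$ vanish a.e.\ on $\{u=0\}$. For the rest of (U) we follow \cite{FG}. Let $|\Delta u|\le C|u|$, and let $D_s$ be the ball of radius $s$ about a density point of $\{u=0\}$ in $\Omega$. The inequalities of H\"older, Sobolev and Caccioppoli give
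$$
\int_{D_s}|u|^2\le o(1)\int_{D_s}\big(|u|^2+s^2|\nabla u|^2\big)\le o(1)\int_{D_{2s}}|u|^2\qquad(s\to0).
$$
By iteration, $u$ has a zero of infinite order. By Aronszajn's theorem \cite{Ar}, a vector-valued solution of $|\Delta u|\le C|u|$ on a connected open set with such a zero vanishes identically. So (U) holds.

By Lemma 2.4(2), $|H_\rho'(x,u)|\le C'|u|$ with $C'$ independent of $\rho$. By Lemma 2.6, the solutions of all the truncated problems with $\mu(u)>\sigma$ are bounded in $L^2$, uniformly in $\rho$. By (\ref{boot}) they are uniformly bounded in $L^\infty$. This gives (B), and Proposition 2.7 applies. \hb

Taking $n=1$ and constant $B_1$ or $B_2$, we see that crossing a single eigenvalue is enough.

\hd{Corollary 5.2} {\it Let $f\in C^1(\R)$ satisfy $|f(u)|\le C|u|$, and suppose that $f'(0)$ is not a Dirichlet eigenvalue of $-\Delta$. Assume that some eigenvalue $\lambda$ satisfies
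$$
f'(0)<\lambda<\liminf_{|u|\to\infty}f'(u)\qquad\hbox{or}\qquad\limsup_{|u|\to\infty}f'(u)<\lambda<f'(0).
$$
Then the problem $\Delta u+f(u)=0$, $u|_{\partial\Omega}=0$ has a nontrivial solution. If $f$ is odd, the number of pairs of nontrivial solutions is at least the number of such eigenvalues, counted with multiplicity.}

\end{document}
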